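# A short proof of the long-time motion of NLS solitons in a confining potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson, Fröhlich, Gustafson and Sigal proved that a solitary wave of a nonlinear Schrödinger equation in a slowly varying convex trap follows Newton's law for a long time. We give a short proof of their theorem. The total energy minus the mechanical energy of the exact centre of mass controls the fluctuation and satisfies a linear Gronwall inequality. The soliton parameters are defined by explicit formulas and an explicit ODE, so no symplectic decomposition is needed. The argument also gives a logarithmically longer time interval and a smaller error in Newton's law.

## 1. Introduction

### 1.1 Setting

We consider

$$
i\partial_t\psi=-\Delta\psi+V\psi-f(\psi),\qquad V(x)=W(\epsilon_Vx),\qquad x\in\mathbb R^d. \tag{1}
$$

Write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$, $\|u\|^2=\langle u,u\rangle$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $r\ge1$. The norm of the energy space $X$ and the Galilei transformations are

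$$
\|v\|_X=\|v\|_{H^1}+\|\langle\epsilon_Vx\rangle^{r/2}v\|,\qquad (S_{ap\gamma}v)(x)=e^{ip\cdot(x-a)+i\gamma}v(x-a).
$$

We work in the setting of [1].

**(W) Potential.** $W\in C^3$ and $\min W=0$. Moreover $|\partial^\nu W(y)|\le C\langle y\rangle^{r-|\nu|}$ for $|\nu|\le3$, the Hessian satisfies $W''(y)\ge c\langle y\rangle^{r-2}$, and $W(y)\ge c|y|^r$ for large $|y|$.

**(F) Nonlinearity.** $f=F'$ and $f(0)=0$, where $F\in C^3(H^1;\mathbb R)$ and $F'',F'''$ are bounded on bounded sets. $F$ is invariant under all $S_{ap\gamma}$, rotations and complex conjugation.

**(G) Ground states.** For $\mu$ in an open interval $\tilde I\subset(0,\infty)$, the equation $(-\Delta+\mu)\eta=f(\eta)$ has a positive radial ground state $\eta_\mu$ with $\partial_\mu\|\eta_\mu\|^2>0$. The kernel of $L_\mu=-\Delta+\mu-f'(\eta_\mu)$ is spanned by $i\eta_\mu$ and the $\partial_j\eta_\mu$. As in [1] (see (4.2) there), the family is regular and localized: $\mu\mapsto\eta_\mu$ is $C^1$ into $H^1$ and, locally uniformly in $\mu$,

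$$
\|z\|_{H^1}+\|\langle x\rangle^{\max(1,r/2)}z\|\le C\qquad\text{for } z=\eta_\mu,\ x_j\eta_\mu,\ \partial_\mu\eta_\mu. \tag{2}
$$

**(S) Solutions.** Equation (1) is globally well posed in $C(\mathbb R;X)\cap C^1(\mathbb R;X')$. As in [1], solutions obey the usual balance laws, which are recalled and discussed in §2.1.

### 1.2 The result

**Theorem.** *Fix a compact interval $I\subset\tilde I$ and $h_*>0$. There are $\epsilon_*,c,C>0$ with the following property. Let $\epsilon:=\epsilon_V+\epsilon_0\le\epsilon_*$ and $0\le\epsilon_h\le h_*$, and suppose that*

$$
\|\psi(0)-S_{a_0p_0\gamma_0}\eta_{\mu_0}\|_X\le\epsilon_0,\qquad \tfrac12\big(|p_0|^2+V(a_0)\big)\le\epsilon_h,\qquad \mu_0\in I.
$$

*Put $\kappa=\epsilon_V(\sqrt{\epsilon_h}+\epsilon)$. Then there are a constant $\mu\in\tilde I$ and $C^1$ functions $a,p,\gamma$, with $a(0)=a_0$, $\gamma(0)=\gamma_0$ and $|p(0)-p_0|+|\mu-\mu_0|\le C\epsilon_0$, such that*

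$$
\psi(t)=S_{a(t)p(t)\gamma(t)}\big(\eta_\mu+w(t)\big)
$$

*and, for $0\le\kappa t\le c\log(1/\epsilon)$,*

$$
\|w\|_X^2+|\dot a-2p|+\big|\dot\gamma-\mu-|p|^2+V(a)\big|+\epsilon_V^{-1}|\dot p+\nabla V(a)|\le C\epsilon^2e^{C\kappa t}. \tag{3}
$$

Note that $\kappa\le\epsilon_V\sqrt{\epsilon_h}+\epsilon^2$. So for any $T>0$ and all small $\epsilon$, on the interval $0\le t\le T(\epsilon_V\sqrt{\epsilon_h}+\epsilon^2)^{-1}$ we have $\|w\|_X=O(\epsilon)$ and

$$
\dot p=-\nabla V(a)+O(\epsilon_V\epsilon^2),\quad \dot a=2p+O(\epsilon^2),\quad \dot\gamma=\mu-V(a)+|p|^2+O(\epsilon^2),\quad \dot\mu=0.
$$

This contains the main theorem of [1], Theorem 2.1. That theorem gives these conclusions for *some* $T>0$, for bounded $\epsilon_h\ge K\epsilon_V$, and with errors $O(\epsilon^2)$ in all four equations. Its statement imposes no orthogonality condition on $w$, and our parameters differ from those constructed in its proof.

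### 1.3 Previous work

The proof in [1] is the only one I know that covers the theorem in its stated range. It develops the symplectic modulation method that [2, 3] used for bounded potentials. For non-confining potentials, that method was extended to times of order $\epsilon_V^{-1}\log(1/\epsilon_V)$ by Abou Salem [4]. Holmer and Zworski [5] reached such times for the one-dimensional cubic equation, with an error of almost $\epsilon_V^2$.

A second method, due to Bronski and Jerrard [6] and Keraani [7], compares the mass and momentum densities with a classical trajectory and applies Gronwall's lemma. A recent version is due to Ardila and Carles [8]. These results concern times $O(\epsilon_V^{-1})$ and potentials of at most quadratic growth.

Benci, Ghimenti and Micheletti [9] use the exact centre of mass and split the energy into internal and dynamical parts. They work in a different scaling and obtain Newton's law with an $o(1)$ error.

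### 1.4 What is new

The main contribution is the proof, which rests on two choices.

1. We evaluate the Lyapunov functional of [1] at the **exact centre of mass and mean momentum**, with $\mu$ fixed by the mass. It then differs from minus the mechanical energy by a constant, and its derivative is a single term. Its potential part is the gap in Jensen's inequality for $V$. This gap controls both the weighted norm of $w$ and the error in Newton's law.

2. We define $a$ and $\gamma$ by an **explicit, globally solvable feedback ODE**. The errors in their equations of motion then solve $\dot\xi=-\xi+(\text{quadratic terms})$. The idea of replacing an orthogonality condition by a relaxation ODE comes from work of Stannat and of Krüger and Stannat on stochastic travelling waves [10, 11].

The following table shows what replaces each part of the original proof.

| In [1] | Here |
|---|---|
| Implicit function theorem in $2d+2$ variables and projected modulation system (§4) | The ODE (11) and one computation (Step 3) |
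| New decomposition of the initial datum (§5) | We start from $a_0,\gamma_0$ |
| Separate dynamical bounds on $a,p$ (§6) | Read off from (14) |
| Derivative of the Lyapunov functional and its estimate (§§7–8) | The identity (15) |
| Three auxiliary time scales (§10) | One Gronwall inequality |
| Estimates on the potential (Appendices A–C) | Lemma 1 |

No lemma of [1] is used. We quote two results that [1] also quotes: conservation of energy, and the classical coercivity of $L_\mu$, which does not involve $V$.

Throughout, $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants never depend on $t,\epsilon_V,\epsilon_0,\epsilon_h$ or the initial datum, and $\epsilon$ is assumed small.

## 2. Preliminaries

### 2.1 Balance laws

The mass $M=\|\psi\|^2$ and the energy $H(\psi)=\|\nabla\psi\|^2+\int V|\psi|^2-2F(\psi)$ are conserved. The centre of mass and the mean momentum,

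$$
q=\frac1M\int x|\psi|^2,\qquad p=\frac1M\langle\psi,-i\nabla\psi\rangle, \tag{4}
$$

satisfy Ehrenfest's identities

$$
\dot q=2p,\qquad M\dot p=-\int\nabla V\,|\psi|^2. \tag{5}
$$

The proof in [1] uses the same four laws. Conservation of energy belongs to the Cauchy theory and is an input there as here; see [1, Remark 2.1 and §3]. We prove the other three laws in the appendix. That proof covers the power and Hartree nonlinearities admitted in [1], and it covers abstract $f$ under the conditions on which the justification in [1] tacitly rests.

### 2.2 The free soliton

Let $\mu$ range over a compact subset of $\tilde I$. Write $\eta=\eta_\mu$, $\eta'=\partial_\mu\eta_\mu$, $L=L_\mu$, and

$$
\mathcal E(u)=\|\nabla u\|^2+\mu\|u\|^2-2F(u),\qquad G(u)=(-\Delta+\mu)u-f(u).
$$

Since $G(\eta)=0$, Taylor's formula gives, for $\|v\|_{H^1}\le1$,

$$
\mathcal E(\eta+v)-\mathcal E(\eta)=\langle Lv,v\rangle+O(\|v\|_{H^1}^3),\qquad \|G(\eta+v)-Lv\|_{H^{-1}}\lesssim\|v\|_{H^1}^2. \tag{6}
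$$

By (F), $f$ commutes with $S_{ap\gamma}$. Hence $G(e^{ikx_j}\eta)=e^{ikx_j}(k^2\eta-2ik\partial_j\eta)$. Differentiating this at $k=0$, and the soliton equation in $\mu$, gives

$$
L(ix_j\eta)=-2i\partial_j\eta,\qquad L\eta'=-\eta. \tag{7}
$$

Let $\ell(v)\in\mathbb R^{2d+2}$ be the list of inner products of $v$ with $\eta$, $i\partial_j\eta$, $x_j\eta$ and $i\eta'$. We quote the following result, which goes back to Weinstein [12].

**Coercivity** ([3, Proposition D.1]). *For each $\mu\in\tilde I$ there is $\rho>0$ such that $\langle Lv,v\rangle\ge\rho\|v\|_{H^1}^2$ for all $v\in H^1$ with $\ell(v)=0$.*

Since $\ell$ has finite rank, every $v\in H^1$ can be written as $v_1+v_2$ with $\ell(v_1)=0$ and $\|v_2\|_{H^1}\le C|\ell(v)|$. Expanding the quadratic form and using Young's inequality, we get

$$
\langle Lv,v\rangle\ge c\|v\|_{H^1}^2-C|\ell(v)|^2\qquad(v\in H^1). \tag{8}
$$

The constants are uniform for $\mu$ in compact sets, because $L:H^1\to H^{-1}$ and $\ell$ are norm-continuous in $\mu$.

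### 2.3 The potential

Put

$$
R_b(x)=V(b+x)-V(b)-\nabla V(b)\cdot x,\qquad \omega(x)=|\epsilon_Vx|^2\langle\epsilon_Vx\rangle^{r-2}.
$$

**Lemma 1.** *If $\epsilon_V|b|\lesssim1$, then $R_b\asymp\omega$ and*

$$
|\nabla V(b+x)-\nabla V(b)-V''(b)x|\lesssim\epsilon_V\,\omega(x).
$$

*Proof.* By scaling we may take $\epsilon_V=1$. For $|x|\le1$ we have $\omega\asymp|x|^2$, and both upper bounds follow from Taylor's formula. For $|x|\ge1$ we have $\omega\asymp|x|^r$, and each term in the two expressions is $O(|x|^r)$ because $r\ge1$. For the lower bound, write

$$
R_b(x)=\int_0^1(1-s)\,x\cdot W''(b+sx)x\,ds .
$$

The integrand is nonnegative, and $\langle b+sx\rangle\asymp\langle x\rangle$ for $\frac12\le s\le1$. So $R_b\gtrsim\omega$ by (W). ∎

We also record that

$$
\omega\le\langle\epsilon_Vx\rangle^r\lesssim1+\omega,\qquad \int\omega|z|^2\lesssim\epsilon_V^2\quad\text{for }z=\eta,\ x_j\eta,\ \eta'. \tag{9}
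$$

The last bound follows from (2) and $\omega\le\epsilon_V^2\langle x\rangle^{\max(2,r)}$.

## 3. Choice of the parameters

**Frequency and momentum.** The bound $\epsilon_h\le h_*$ and (W) give $|p_0|+\epsilon_V|a_0|\lesssim1$. So $S_{a_0p_0\gamma_0}$ and its inverse are uniformly bounded on $X$, and

$$
\psi(0)=S_{a_0p_0\gamma_0}(\eta_{\mu_0}+v),\qquad\|v\|_X\lesssim\epsilon_0 .
$$

In particular $M=\|\eta_{\mu_0}\|^2+O(\epsilon_0)\asymp1$. Since $\partial_\mu\|\eta_\mu\|^2$ is bounded below by a positive constant near $I$, there is a $\mu$ with

$$
\|\eta_\mu\|^2=M,\qquad|\mu-\mu_0|\lesssim\epsilon_0 .
$$

We fix this $\mu$, and we let $p(t)$ be the mean momentum (4). Given $a$ and $\gamma$, define $u$ and $w$ by

$$
u=\eta+w=S_{ap\gamma}^{-1}\psi=e^{-ip\cdot x-i\gamma}\psi(t,x+a).
$$

We take $a(0)=a_0$ and $\gamma(0)=\gamma_0$. The mean momentum of $\eta_{\mu_0}+v$ is $k:=p(0)-p_0$, so $|k|\lesssim\epsilon_0$. Moreover

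$$
w(0)=e^{-ik\cdot x}v+(e^{-ik\cdot x}-1)\eta_{\mu_0}+(\eta_{\mu_0}-\eta).
$$

The bounds (2) for $x_j\eta_\mu$ and $\partial_\mu\eta_\mu$ therefore give

$$
\|w(0)\|_X\lesssim\epsilon_0. \tag{10}
$$

**Position and phase.** Put

$$
z_0=\frac{i\eta'}{\langle\eta,\eta'\rangle},\qquad z_j=\frac{2x_j\eta}{M}\quad(1\le j\le d),\qquad \xi_j=\langle u(t)-u(0),z_j\rangle\quad(0\le j\le d).
$$

Write $\beta=\xi_0$ and $\alpha=(\xi_1,\dots,\xi_d)$. These are explicit functions of $(t,a,\gamma)$. They are bounded and continuous. They are also Lipschitz in $(a,\gamma)$, locally uniformly in $t$, because $\psi\in C(\mathbb R;H^1)$. Define $a(t)$ and $\gamma(t)$ by the ODE

$$
\dot a=2p+\alpha,\qquad \dot\gamma=\mu+|p|^2-V(a)+p\cdot\alpha+\beta. \tag{11}
$$

On bounded time intervals $\dot a$ is bounded, and then so is $\dot\gamma$. Hence (11) has a unique global $C^1$ solution, and $w\in C(\mathbb R;X)$.

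**Two consequences.** By construction, $u$ has the same mass as $\eta$ and has zero momentum. Expanding these two statements gives

$$
2\langle w,\eta\rangle=-\|w\|^2,\qquad 2\langle w,i\partial_j\eta\rangle=-\langle w,i\partial_jw\rangle. \tag{12}
$$

Substituting $\psi=S_{ap\gamma}u$ in (1) gives

$$
i\dot u=-\Delta u-f(u)+i(\dot a-2p)\cdot\nabla u+\big(V(a+x)+\dot p\cdot x+|p|^2-p\cdot\dot a+\dot\gamma\big)u .
$$

By (11), this is

$$
\dot u=\alpha\cdot\nabla u-i\beta u-iG(u)-iUu,\qquad U=R_a+(\dot p+\nabla V(a))\cdot x. \tag{13}
$$

Equation (13) holds in $X'$. To see this, differentiate $\langle u,z\rangle=\langle\psi,S_{ap\gamma}z\rangle$ for $z\in C_c^\infty$, and note that the right side of (13) lies in $C(\mathbb R;X')$.

## 4. Proof of the theorem

Let $\delta(t)=\epsilon+\|w(t)\|_X$. By (10), $\delta(0)\lesssim\epsilon$. We work on any interval $[0,t_1]$ on which

$$
\delta^2\le\epsilon. \tag{$*$}
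$$

All constants below are independent of $t_1$.

### Step 1. Splitting the energy

Since $u$ has zero momentum, $\|\nabla\psi\|^2=\|\nabla u\|^2+M|p|^2$. So the conserved quantity $E:=H(\psi)+\mu M-\mathcal E(\eta)$ splits as

$$
E=M\big(|p|^2+V(q)\big)+\Lambda, \tag{14}
$$

where

$$
\Lambda=\mathcal E(u)-\mathcal E(\eta)+D,\qquad D=\int V|\psi|^2-MV(q).
$$

By (14) and (5), $\Lambda$ is $C^1$ and

$$
\dot\Lambda=-2M\,p\cdot\big(\dot p+\nabla V(q)\big). \tag{15}
$$

The definition of $q$ gives, for every $b\in\mathbb R^d$,

$$
\int R_b(x-b)|\psi|^2\,dx=D+MR_b(q-b). \tag{16}
$$

Taking $b=q$ and using convexity, we get $D=\int R_q(x-q)|\psi|^2\ge0$.

Thus $\Lambda\ge-C$ by (6) and $(*)$. Also $E\le C$, since $\|\psi(0)\|_X\lesssim1$. So (14) gives $|p|^2+V(q)\lesssim1$, and hence $\epsilon_V|q|\lesssim1$.

Since $\eta$ is radial,

$$
M(q-a)=\int x|u|^2=2\langle w,x\eta\rangle+\int x|w|^2 .
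$$

Using $\epsilon_V|x|\le\langle\epsilon_Vx\rangle^r$, we obtain

$$
\epsilon_V|q-a|\lesssim\delta^2. \tag{17}
$$

In particular, Lemma 1 applies at both $b=q$ and $b=a$.

### Step 2. The gap $D$ controls the weighted norm and the force

Take $b=a$ in (16). The left side is $\int R_a|u|^2\asymp\int\omega|u|^2$. By Lemma 1, (17) and $(*)$, we have $0\le R_a(q-a)\lesssim\delta^4\le\epsilon^2$. Since $\int\omega\eta^2\lesssim\epsilon^2$ by (9), it follows that

$$
D+\epsilon^2\asymp\int\omega|w|^2+\epsilon^2 . \tag{18}
$$

In particular $D\lesssim\delta^2$.

Because $\int(x-q)|\psi|^2=0$, the second identity in (5) can be written as

$$
M\big(\dot p+\nabla V(q)\big)=-\int\big[\nabla V(x)-\nabla V(q)-V''(q)(x-q)\big]|\psi|^2\,dx .
$$

By Lemma 1 the bracket is $O(\epsilon_VR_q(x-q))$, so the integral is $O(\epsilon_VD)$. Also $|\nabla V(q)-\nabla V(a)|\lesssim\epsilon_V^2|q-a|\lesssim\epsilon_V\delta^2$ by (17). Therefore

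$$
|\dot p+\nabla V(q)|+|\dot p+\nabla V(a)|\lesssim\epsilon_V\delta^2. \tag{19}
$$

### Step 3. The feedback terms are quadratically small

Pair (13) with $z_j$, for $0\le j\le d$:

$$
\dot\xi_j=\langle\alpha\cdot\nabla\eta-i\beta\eta,z_j\rangle+\langle\alpha\cdot\nabla w-i\beta w,z_j\rangle+\langle G(u),iz_j\rangle+\langle Uu,iz_j\rangle .
$$

The first term equals $-\xi_j$. This follows from the normalization of the $z_j$, since $\eta,\eta'$ are real and $\langle\partial_k\eta,x_j\eta\rangle$ equals $-M/2$ for $k=j$ and $0$ otherwise.

Each of the other three terms is $O(\delta^2)$:

- For the second, use $|\xi|\lesssim\|w(t)\|+\|w(0)\|\lesssim\delta$.
- For the third, (6) gives $\langle G(u),iz_j\rangle=\langle w,L(iz_j)\rangle+O(\delta^2)$. By (7), $L(iz_j)$ is a bounded real multiple of $\eta$ or of $i\partial_j\eta$. Now use (12).
- For the fourth, Lemma 1, Cauchy–Schwarz and (9) give
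$$
|\langle R_au,iz_j\rangle|\lesssim\Big(\int\omega|u|^2\Big)^{1/2}\Big(\int\omega|z_j|^2\Big)^{1/2}\lesssim\delta\,\epsilon_V .
$$
The linear part of $U$ contributes $O(\epsilon_V\delta^2)$, by (19) and (2).

Thus $\dot\xi=-\xi+O(\delta^2)$. Since $\xi(0)=0$,

$$
|\xi(t)|\lesssim\int_0^te^{-(t-s)}\delta(s)^2\,ds\le\sup_{0\le s\le t}\delta(s)^2 . \tag{20}
$$

### Step 4. $\Lambda$ controls the fluctuation

By (20), (10) and $(*)$, we have $\langle w,z_j\rangle=\xi_j+\langle w(0),z_j\rangle=O(\epsilon)$. By (12) and $(*)$, the remaining components of $\ell(w)$ are also $O(\epsilon)$. So (6) and (8) give, for a large enough constant $C_1$,

$$
\mathcal E(u)-\mathcal E(\eta)+C_1\epsilon^2\asymp\|w\|_{H^1}^2+\epsilon^2 .
$$

Here the cubic term in (6) is absorbed because $\|w\|_{H^1}\le\sqrt\epsilon$. Adding (18) and using (9), we obtain

$$
Y:=\Lambda+(C_1+1)\epsilon^2\asymp\delta^2. \tag{21}
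$$

### Step 5. Gronwall's inequality

At $t=0$ we have $|\Lambda|\lesssim\epsilon^2$ by (21), $|p|\le|p_0|+C\epsilon_0$ by §3, and $V(q)\le V(a_0)+C\epsilon^2$ by (17). So (14) gives $E\le C(\epsilon_h+\epsilon^2)$.

On $[0,t_1]$ we have $\Lambda\ge-C\epsilon^2$ by (21), and $V(q)\ge0$. Hence (14) also gives

$$
|p|\lesssim\sqrt{\epsilon_h}+\epsilon .
$$

Combining this with (15), (19) and (21),

$$
|\dot Y|\lesssim\epsilon_V|p|\,\delta^2\lesssim\kappa Y .
$$

Therefore, for some constant $C_2$,

$$
\delta(t)^2\le C_2\,\epsilon^2e^{C_2\kappa t}\qquad(0\le t\le t_1). \tag{22}
$$

Let $c=1/(2C_2)$. For $\kappa t\le c\log(1/\epsilon)$, the right side of (22) is at most $C_2\epsilon^{3/2}$, which is less than $\epsilon$ when $\epsilon$ is small. This strictly improves $(*)$. Since $\delta$ is continuous and $\delta(0)^2<\epsilon$, both $(*)$ and (22) hold on the whole interval $0\le\kappa t\le c\log(1/\epsilon)$.

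The bound on $w$ in (3) is (22). The bound on $\dot p$ follows from (19). The bounds on $\dot a$ and $\dot\gamma$ follow from (11), (20) and $|p|\lesssim1$. ∎

**Remark.** If $W$ is a quadratic polynomial, then $\dot p+\nabla V(q)=0$, which is the familiar decoupling of the centre of mass in a harmonic trap. By (15), $\Lambda$ is then constant. The same proof gives (3) for all $t\ge0$, without the exponential factor.

## Appendix. The mass and Ehrenfest identities

Let $\psi\in C(\mathbb R;X)\cap C^1(\mathbb R;X')$ solve (1), and assume (W) and (F). Limits of solutions are taken in $X$, locally uniformly in time.

**Lemma 2.** *The mass is conserved. Moreover:*

*(a) The identity $\dot q=2p$ holds if $\bar vf(v)$ is real for all $v\in H^1$. For any $f$, it holds if $\psi$ is a limit of solutions with $x\psi\in C(\mathbb R;H^1)$.*

*(b) The identity $M\dot p=-\int\nabla V|\psi|^2$ holds if $f\in C(H^1;L^2)$. For any $f$, it holds if $\psi$ is a limit of solutions in $C(\mathbb R;H^2)$.*

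The examples in [1] satisfy the first condition in both (a) and (b). This is clear for Hartree nonlinearities with a bounded kernel. For powers $|\psi|^s\psi$ with $s<4/d$, the requirement $F\in C^3$ forces $s>1$. Then $d\le3$ and $H^1\subset L^{2s+2}$.

For abstract $f$, the paper [1] derives (a) from the local continuity equation, which presupposes that $\bar vf(v)$ is real. It quotes (b) from [3], where well-posedness in $H^2$ is assumed.

*Proof.* Let $B$ be a bounded self-adjoint operator on $L^2$ that is also bounded on $X$. Taking difference quotients in $t$ gives

$$
\frac d{dt}\langle\psi,B\psi\rangle=2\langle\dot\psi,B\psi\rangle=2\langle-\Delta\psi+V\psi-f(\psi),\,iB\psi\rangle. \tag{23}
$$

For $B=1$ the right side vanishes by gauge invariance, so the mass is conserved.

The time-integrated forms of the identities in (a) and (b) pass to limits of solutions. Under the second condition in each part, we may therefore assume that $\psi$ itself has the stated regularity.

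(a) Take $B=k^{-1}\sin(kx_j)$. The potential term in (23) vanishes, and the Laplacian term equals $2\langle-i\partial_j\psi,\cos(kx_j)\psi\rangle$.

The nonlinear term vanishes if $\bar\psi f(\psi)$ is real. If instead $x\psi\in C(\mathbb R;H^1)$, it tends to $-2\langle f(\psi),ix_j\psi\rangle$ as $k\to0$, and this is zero by boost invariance.

Now integrate in $t$ and let $k\to0$. Dominated convergence applies because $|B|\le|x|$ and $r\ge1$.

(b) Take $iB=D_k$, where $D_kv=\big(v(\cdot+ke_j)-v(\cdot-ke_j)\big)/(2k)$. The Laplacian term vanishes because $D_k$ is antisymmetric and commutes with $\nabla$. The potential term is

$$
-\operatorname{Re}\int\frac{V(x+ke_j)-V(x)}{k}\,\psi(x)\,\overline{\psi(x+ke_j)}\,dx\ \longrightarrow\ -\int\partial_jV\,|\psi|^2\qquad(k\to0).
$$

Under either condition, the nonlinear term tends to $-2\langle f(\psi),\partial_j\psi\rangle$. This is zero for $\psi\in H^2$ by translation invariance. If $f\in C(H^1;L^2)$, it is zero for all $\psi\in H^1$ by density.

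All terms are bounded uniformly for $0<k\le1$ on compact time intervals. Integrate in $t$ and let $k\to0$. ∎
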